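\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gG}{\Gamma}
\newcommand{\gs}{\sigma}
\newcommand{\z}{\mathtt{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\title[A short proof for the critical Lyapunov exponent]
{A short proof of the expansion of the Lyapunov exponent for the
critical random field Ising transfer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collin, Giacomin, Greenblatt and Hu proved that the Lyapunov exponent
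$\cL(\gG)$ of the Ising chain with centered random field and interaction
$\gG/2$ equals $\kappa_1/(\gG+\kappa_2)$, up to a remainder that is
polynomially or exponentially small according to the tails of the field.
We give a short, self-contained proof of their theorem, with a smaller
remainder in the polynomial case. Instead of approximating the Furstenberg
probability, we show that $\cL$ almost solves the differential equation
$\cL'=-\cL^2/\kappa_1$, so that $\kappa_2$ is a constant of integration.
The proof uses only stationarity and the division of two Fourier transforms.

\bigskip
\noindent\emph{AMS subject classification (2010 MSC)}: 60K37, 82B44, 37H15
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\z,\z_1,\z_2,\ldots$ be IID real random variables with law $\zeta$.
For $\gG>0$ set
\begin{equation}
M_j:=\begin{pmatrix}1&e^{-\gG}\\ e^{-\gG+\z_j}&e^{\z_j}\end{pmatrix},
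\qquad
\cL(\gG):=\lim_{n\to\infty}\frac1n\,\E\log\Vert M_1\cdots M_n\Vert .
\end{equation}
All norms give the same Lyapunov exponent $\cL(\gG)$. For both matrices and
vectors we use the sum of the absolute values of the entries. We study the
limit $\gG\to\infty$ in the critical case, and assume throughout that
\begin{equation}\label{eq:critical}
\E[\z]=0\qquad\text{and}\qquad \gs^2:=\E[\z^2]\in(0,\infty).
\end{equation}

\subsection{The main result}
Consider the following hypotheses.
\begin{description}
\item[(H-1)] Some convolution power $\zeta^{*n_0}$, $n_0\ge1$, has a density.
\item[(H-2)] $\E[|\z|^\xi]<\infty$ for some $\xi>5$.
\item[(H-2$'$)] $\E[e^{c|\z|}]<\infty$ for some $c>0$.
\end{description}
The condition on $\gs^2$ in \eqref{eq:critical} follows from {\bf (H-1)} and
either moment hypothesis. The main theorem of Collin, Giacomin, Greenblatt
and Hu is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CGGH}}]\label{th:CGGH}
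Assume {\bf (H-1)} and one of {\bf (H-2)}, {\bf (H-2$'$)}. There are
$\kappa_1>0$, $\kappa_2\in\R$ and $\delta>0$ such that, as $\gG\to\infty$,
\begin{equation}\label{eq:expansion}
\cL(\gG)=\frac{\kappa_1}{\gG+\kappa_2}+R(\gG),\qquad
R(\gG)=\begin{cases}
O(\gG^{-(\xi-4)})&\text{under {\bf (H-2)}},\\
O(e^{-\delta\gG})&\text{under {\bf (H-2$'$)}}.
\end{cases}
\end{equation}
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{th:main}
Make the same assumptions and set $\kappa_1:=\gs^2/4$. Then $\cL$ is positive
and $C^1$, and for some $\delta>0$, as $\gG\to\infty$,
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm d\gG}\,\frac{\kappa_1}{\cL(\gG)}
=1+\begin{cases}
O(\gG^{-(\lfloor\xi\rfloor-3)})&\text{under {\bf (H-2)}},\\
O(e^{-\delta\gG})&\text{under {\bf (H-2$'$)}}.
\end{cases}
\end{equation}
Moreover \eqref{eq:expansion} holds for some $\kappa_2\in\R$, and under
{\bf (H-2)} one has $R(\gG)=O(\gG^{-(\lfloor\xi\rfloor-2)})$.
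\end{theorem}

Since $\lfloor\xi\rfloor-2>\xi-3$, this gains more than one power of $\gG$
over \eqref{eq:expansion}. Appendix~\ref{app}, which is not needed for either
theorem, improves the remainder to $o(\gG^{-(\xi-1)})$ and allows every
$\xi\ge3$.

\subsection{Background and earlier work}
Up to a scalar factor, $M_j$ is the transfer matrix of the Ising chain with
interaction $\gG/2$ and external field $-\z_j/2$. The study of its Lyapunov
exponent for large $\gG$ goes back to McCoy and Wu \cite{MW}, to Derrida and
Hilhorst \cite{DH} and, for centered fields, to Nieuwenhuizen and Luck
\cite{NL}. Giacomin and Greenblatt \cite{GG} proved \eqref{eq:expansion} for
laws with exponential tails and a H\"older density. The leading term
$\gs^2/(4\gG)$ was identified by Collin \cite{C1} and by De Moor, Sadel and
Schulz-Baldes \cite{DSS}. Collin \cite{C2} later obtained it under
\eqref{eq:critical} alone, and expressed $\kappa_2$ through ladder heights
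and a conditioned random walk. Beyond the order $\gG^{-2}$, that work relies
on \cite{CGGH} for the expansion of $\cL$.

The proofs in \cite{GG,CGGH} follow the scheme of \cite{DH}. In \cite{CGGH}
it has three parts.
\begin{enumerate}
\item The infinite invariant measures of two null recurrent Markov chains are
expanded at infinity. This takes two ladder decompositions and a renewal
theorem with remainder.
\item The two measures are glued into a probability, which is shown to be
almost invariant under the projective action of the matrices.
\item A contraction estimate shows that this probability is close to the
invariant (Furstenberg) one.
\end{enumerate}
We use none of these steps. We work with the invariant probability itself and
look at it only far from the edges $\pm\gG$. There, a smoothed version of its
density is very close to the constant $\rho=2\cL/\gs^2$. We then write
$-\cL'/2$ as a current through the origin, and this current is very close to
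$\rho\cL$. Hence $-\cL'\approx4\cL^2/\gs^2$. This explains why the single
constant $\kappa_2$ governs all subleading orders, a feature pointed out in
\cite{CGH,CGGH,C2}. On the other hand, we do not recover the by-products of
\cite{CGGH}, namely the description of the invariant probability near the
edges and the resulting formula for $\kappa_2$.

Several ingredients have antecedents. Lemma~\ref{lem:F} is the Furstenberg
formula \cite{BL}, in the two forms given in \cite{CGGH}. Describing the Ising
chain by independent left and right effective fields is standard, see for
instance \cite{CGH}, and \eqref{eq:difference} below is a version of the
stationarity of the Bethe free energy \cite{MM}. Testing invariance against a
well chosen function gives the leading term in \cite{DSS}, and a similar idea
gives loss rates of doubly reflected processes in \cite{AP}. Our test function
is the one in Tanaka's formula. The Fourier division is the mechanism of
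Wiener's Tauberian theorem, and it is related to the Poisson equation method
used in \cite{BBD} for the critical affine recursion. Finally, the ratio of
Bessel functions that gives the Lyapunov exponent of the continuum model
\cite{MW,CGG} solves a Riccati equation exactly. We are not aware of an
earlier derivation of \eqref{eq:ode} for the matrix product.

\subsection{Plan of the paper}
Section~\ref{sec:tools} sets up the tools. Section~\ref{sec:main} states three
propositions and deduces Theorem~\ref{th:main} from them. The propositions are
proved in Sections~\ref{sec:derivative}, \ref{sec:flat} and~\ref{sec:division}.

\section{Tools: the Furstenberg formula and the Taylor kernel}\label{sec:tools}

\subsection{The stationary variables and the formula for $\cL(\gG)$}
Set $\ell(x):=\log(1+e^x)$ and $p(x):=\ell'(x)=e^x/(1+e^x)$. Then $p'$ is the
logistic probability density, which is even. Set also
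\begin{equation}\label{eq:h}
h_\gG(x):=\log\frac{e^{-\gG}+e^x}{1+e^{x-\gG}}
=x+\ell(-x-\gG)-\ell(x-\gG).
\end{equation}
The function $h_\gG$ is odd, $|h_\gG|<\gG$, and
\[
0<h_\gG'(x)=\frac{\sinh\gG}{\cosh\gG+\cosh x}\le\tanh(\gG/2)<1 .
\]
In particular $h_\gG(x)$ has the sign of $x$. Define
\[
W_\gG:=\lim_{n\to\infty}
h_\gG\big(\z_1+h_\gG(\z_2+\cdots+h_\gG(\z_n)\cdots)\big),
\qquad X_\gG:=W_\gG+\z .
\]
Terms $n$ and $n+1$ of this sequence differ by at most $\gG\tanh^n(\gG/2)$.
So, for every realization, the limit exists and is continuous in $\gG$. We
drop the index $\gG$ when it is fixed. By construction
\begin{equation}\label{eq:stat}
|W|\le\gG,\qquad W\text{ is independent of }\z,\qquad h(X)\law W .
\end{equation}
The law of $X$ is the Furstenberg probability.

\begin{lemma}\label{lem:F}
We have $\cL(\gG)=\E[\ell(X-\gG)]=\E[\ell(-X-\gG)]>0$.
\end{lemma}

\begin{proof}
Let $V_0\law X$ be independent of $(\z_j)$ and let $V_j:=\z_j+h(V_{j-1})$.
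By \eqref{eq:stat}, $V_j\law X$ for all $j$. Since
$M_j(1,e^x)^{\mathsf T}=e^{\ell(x-\gG)}(1,e^{\z_j+h(x)})^{\mathsf T}$,
\[
\log\big\Vert M_n\cdots M_1(1,e^{V_0})^{\mathsf T}\big\Vert
=\sum_{j=0}^{n-1}\ell(V_j-\gG)+\ell(V_n).
\]
The entries are positive, so the left side is within $|V_0|$ of
$\log\Vert M_n\cdots M_1\Vert$, which has the law of
$\log\Vert M_1\cdots M_n\Vert$. Taking expectations, dividing by $n$ and
letting $n\to\infty$ gives the first equality. The second follows from
\eqref{eq:h}, because $\E[h(X)]=\E[W]=\E[X]$.
\end{proof}

\subsection{The Taylor kernel of the disorder}
Define
\begin{equation}\label{eq:k}
k(y):=\E[(\z-y)^+]-(-y)^+=
\begin{cases}\E[(\z-y)^+]&\text{if }y\ge0,\\
\E[(y-\z)^+]&\text{if }y<0,\end{cases}
\end{equation}
so that $0\le k\le\E|\z|$. Taylor's formula with integral remainder gives
$\int f''k=\E[f(\z)]-f(0)$ for every $f\in C^2$ with $f''$ bounded or
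nonnegative. Write $\widehat f(t):=\int e^{ity}f(y)\dd y$ and
$\varphi(t):=\E[e^{it\z}]$. For $s\ge0$ and $t\in\R$ we obtain
\begin{equation}\label{eq:kfacts}
\int k=\frac{\gs^2}2,\qquad
\int|y|^sk(y)\dd y=\frac{\E[|\z|^{s+2}]}{(s+1)(s+2)},\qquad
t^2\,\widehat k(t)=1-\varphi(t).
\end{equation}
Under {\bf (H-2$'$)}, the choice $f(y)=\cosh(cy)$ gives
$\int e^{c|y|}k(y)\dd y<\infty$.

\section{Proof of the main result}\label{sec:main}

The proof rests on three propositions. The first two require only
\eqref{eq:critical}.

\subsection{The derivative as a current}
Set
\begin{equation}
g(x):=\E[p(x+W)],\qquad \chi:=\ind_{\{X>0\}}-\ind_{\{W>0\}} .
\end{equation}
Thus $\chi$ records, with a sign, whether the step from $W$ to $X=W+\z$
crosses the origin.

\begin{proposition}\label{prop:derivative}
The function $\cL$ is $C^1$ on $(0,\infty)$, and
\[
\big|\cL'(\gG)+2\,\E[\chi\,g(X)]\big|\le2e^{-\gG}.
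\]
\end{proposition}

\subsection{Flatness away from the edges}
Let $\Psi(x):=\E[k(x-W)]$ be the convolution of $k$ with the law of $W$.
By \eqref{eq:k} and the independence of $W$ and $\z$,
\begin{equation}\label{eq:Psi}
\Psi(x)=\E\big[(X-x)^+-(W-x)^+\big].
\end{equation}

\begin{proposition}\label{prop:flat}
We have $0\le\Psi(x)\le\cL(\gG)$ for every $x\in\R$, and
\[
\cL(\gG)-\Psi(x)\le2e^{|x|-\gG}\qquad\text{for }|x|\le\gG-1 .
\]
\end{proposition}

This already gives the first order result of \cite{C2}. We will need only the
bound $1/\cL(\gG)=O(\gG)$.

\begin{corollary}\label{cor:first}
$\cL(\gG)\sim\gs^2/(4\gG)$ as $\gG\to\infty$.
\end{corollary}

\begin{proof}
Since $|W|\le\gG$ and $\int\Psi=\int k=\gs^2/2$, for $1\le r\le\gG$ we have
\[
\int_{-r}^rk\le\int_{-\gG-r}^{\gG+r}\Psi\le2(\gG+r)\cL,
\qquad
\frac{\gs^2}2\ge\int_{-\gG+r}^{\gG-r}\Psi\ge2(\gG-r)\cL-4e^{-r}.
\]
Take $r=\sqrt\gG$.
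\end{proof}

\subsection{Changing the kernel, and the proof of Theorem~\ref{th:main}}
Proposition~\ref{prop:flat} concerns the law of $W$ smoothed by $k$, whereas
$g'$ involves the same law smoothed by $p'$. The next statement links the two
kernels. It does not involve $\gG$, and it is the only place where
{\bf (H-1)} is needed.

\begin{proposition}\label{prop:division}
Under the assumptions of Theorem~\ref{th:main} there is $u\in\bbL^1(\R)$ with
$u*k=p'$. Moreover, as $|y|\to\infty$,
\[
u(y)=\begin{cases}
O(|y|^{-(\lfloor\xi\rfloor-2)})&\text{under {\bf (H-2)}},\\
O(e^{-\delta_0|y|})\ \text{ for some }\delta_0>0&\text{under {\bf (H-2$'$)}}.
\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\gG\ge2$. The implicit constants below depend only on $\zeta$. Set
\[
\rho:=\frac{2\cL(\gG)}{\gs^2},\qquad
\eta(r):=\int_{|y|>r}|u(y)|\dd y+\E\big[\z^2\ind_{\{|\z|>r\}}\big].
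\]

\smallskip\noindent\emph{Step 1: the slope of $g$ is close to $\rho$.}
Integrating $u*k=p'$ gives $\int u=2/\gs^2$. Since $p'$ is even,
$g'(x)=\E[p'(-x-W)]=(u*\Psi)(-x)$. Therefore
\[
g'(x)-\rho=\int u(y)\big(\Psi(-x-y)-\cL\big)\dd y .
\]
We apply Proposition~\ref{prop:flat}, splitting the integral at $|y|=\gG/4$
when $|x|\le\gG/4$:
\begin{equation}\label{eq:slope}
|g'(x)-\rho|\le\begin{cases}
2\Vert u\Vert_1e^{-\gG/2}+\cL\,\eta(\gG/4)&\text{if }|x|\le\gG/4,\\
\Vert u\Vert_1\,\cL&\text{for all }x .
\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 2: the current is close to $\rho\cL$.}
We have
\begin{equation}\label{eq:chi}
\E[\chi]=0,\qquad 0\le\chi X\le|\z|,\qquad \E[\chi X]=\Psi(0).
\end{equation}
The first property holds because $\bbP(X>0)=\bbP(h(X)>0)=\bbP(W>0)$. The
second holds because $\chi=1$ means $W\le0<X$ and $\chi=-1$ means $X\le0<W$.
The third follows from \eqref{eq:Psi} and $\E[\z\ind_{\{W>0\}}]=0$. Hence
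\[
\E[\chi\,g(X)]-\rho\,\Psi(0)
=\E\Big[\chi\int_0^X\big(g'(x)-\rho\big)\dd x\Big].
\]
Split the expectation according to whether $|X|\le\gG/4$ or not. By
\eqref{eq:slope} and \eqref{eq:chi}, its absolute value is at most
\[
\Psi(0)\Big(2\Vert u\Vert_1e^{-\gG/2}+\cL\,\eta(\gG/4)\Big)
+\Vert u\Vert_1\,\cL\;\E\big[|\z|\ind_{\{|\z|>\gG/4\}}\big].
\]
The last expectation is at most $(4/\gG)\,\eta(\gG/4)$, and
$\cL-2e^{-\gG}\le\Psi(0)\le\cL$. Since $2\rho\cL=\cL^2/\kappa_1$,
Proposition~\ref{prop:derivative} yields
\begin{equation}\label{eq:riccati}
\cL'+\frac{\cL^2}{\kappa_1}
=O\Big(e^{-\gG}+\cL\,e^{-\gG/2}
+\big(\cL^2+\cL/\gG\big)\,\eta(\gG/4)\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: integration.}
Divide \eqref{eq:riccati} by $\cL^2$ and use $1/\cL=O(\gG)$:
\begin{equation}\label{eq:ode-eta}
\frac{\mathrm d}{\mathrm d\gG}\,\frac{\kappa_1}{\cL(\gG)}
=1+O\big(e^{-\gG/3}+\eta(\gG/4)\big).
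\end{equation}
If $\eta$ is integrable, it follows that $\kappa_1/\cL(\gG)-\gG$ has a finite
limit $\kappa_2$, from which it differs by
$O(e^{-\gG/3}+\int_{\gG/4}^\infty\eta)$. Taking reciprocals,
\begin{equation}\label{eq:R-eta}
\cL(\gG)=\frac{\kappa_1}{\gG+\kappa_2}
+O\Big(e^{-\gG/3}+\frac1{\gG^2}\int_{\gG/4}^\infty\eta(r)\dd r\Big).
\end{equation}
We bound $\eta$ by Proposition~\ref{prop:division} and the Markov inequality.
Under {\bf (H-2)}, with $m:=\lfloor\xi\rfloor-2\ge3$, we get
$\eta(r)=O(r^{1-m}+r^{2-\xi})=O(r^{1-m})$. So $\eta$ is integrable, the error
in \eqref{eq:ode-eta} is $O(\gG^{1-m})$, and the error in \eqref{eq:R-eta} is
$O(\gG^{-m})$. Under {\bf (H-2$'$)}, $\eta$ decays exponentially, and so do
both errors. This proves Theorem~\ref{th:main}, and with it
Theorem~\ref{th:CGGH}.
\end{proof}

\section{The derivative of the Lyapunov exponent}\label{sec:derivative}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
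Let $(\tilde\z,\tilde W_\gG,\tilde X_\gG)_{\gG>0}$ be an independent copy of
$(\z,W_\gG,X_\gG)_{\gG>0}$. Define
\[
N_\gG(x,y):=1+e^{x+y}+e^{-\gG}(e^x+e^y),\qquad
q_\gG(x,y):=\frac{e^{x-\gG}}{N_\gG(x,y)}\in(0,1).
\]
In Ising terms, $N_\gG$ is the partition function of two neighboring spins,
and $-\partial_\gG\log N_\gG(x,y)=q_\gG(x,y)+q_\gG(y,x)$ is the probability
that they disagree. The function $N_\gG$ is symmetric, and by \eqref{eq:h}
\begin{equation}\label{eq:factor}
N_\gG(x,y)=\big(1+e^{x-\gG}\big)\big(1+e^{h_\gG(x)+y}\big).
\end{equation}

\smallskip\noindent\emph{Step 1: an exact formula.}
Let $\gG,\Lambda>0$. We use \eqref{eq:factor}, \eqref{eq:stat} and
Lemma~\ref{lem:F}, once in each variable:
\begin{align*}
\E\log N_\gG(X_\gG,\tilde X_\Lambda)
&=\cL(\gG)+\E\,\ell(W_\gG+\tilde\z+\tilde W_\Lambda),\\
\E\log N_\Lambda(X_\gG,\tilde X_\Lambda)
&=\cL(\Lambda)+\E\,\ell(W_\gG+\z+\tilde W_\Lambda).
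\end{align*}
The two expectations on the right are finite and equal. Subtracting,
\begin{equation}\label{eq:difference}
\cL(\gG)-\cL(\Lambda)=\int_\gG^\Lambda
\E\big[q_s(X_\gG,\tilde X_\Lambda)+q_s(\tilde X_\Lambda,X_\gG)\big]\dd s .
\end{equation}
By dominated convergence the integrand is continuous in $(s,\gG,\Lambda)$.
Hence $\cL$ is $C^1$ and, dropping the index $\gG$ again,
\begin{equation}\label{eq:Lprime}
\cL'(\gG)=-2\,\E[q(X,\tilde X)].
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to the origin.}
By \eqref{eq:h} and \eqref{eq:factor},
$p(h(x)+y)=(e^{x+y}+e^{y-\gG})/N(x,y)$. Therefore
\[
\Delta(x,y):=p(x+h(y))-p(h(x)+y)=q(x,y)-q(y,x).
\]
Since $N(x,y)\ge\max(1,e^{x+y})$, we have $q(x,y)\le e^{x-\gG}$ and
$q(y,x)\le e^{-x-\gG}$. Thus
\begin{equation}\label{eq:localize}
q(x,y)-\ind_{\{x>0\}}\Delta(x,y)
=\ind_{\{x\le0\}}\,q(x,y)+\ind_{\{x>0\}}\,q(y,x)\in[0,e^{-\gG}].
\end{equation}
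Now $h(\tilde X)\law W$ is independent of $X$, so
\[
\E\big[\ind_{\{X>0\}}\,p(X+h(\tilde X))\big]=\E\big[\ind_{\{X>0\}}\,g(X)\big].
\]
Moreover $\{X>0\}=\{h(X)>0\}$ and
$(h(X),\tilde\z,\tilde W)\law(W,\z,\tilde W)$, so
\[
\E\big[\ind_{\{X>0\}}\,p(h(X)+\tilde X)\big]
=\E\big[\ind_{\{W>0\}}\,p(W+\z+\tilde W)\big]
=\E\big[\ind_{\{W>0\}}\,g(X)\big].
\]
Subtracting, $\E[\ind_{\{X>0\}}\Delta(X,\tilde X)]=\E[\chi\,g(X)]$. The claim
now follows from \eqref{eq:Lprime} and \eqref{eq:localize}.
\end{proof}

\section{The flatness estimate}\label{sec:flat}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We have $\Psi\ge0$ because $k\ge0$. Fix $x$ and set
\[
a:=\ell(-X-\gG),\qquad b:=\ell(X-\gG),\qquad D:=(X-x)^+-(h(X)-x)^+ .
\]
By Lemma~\ref{lem:F}, \eqref{eq:stat} and \eqref{eq:Psi},
$\cL-\Psi(x)=\E[b-D]$. By \eqref{eq:h}, $X-h(X)=b-a$. Hence
$D\le(b-a)^+\le b$, which proves $\Psi(x)\le\cL$.

Now let $\theta:=e^{|x|-\gG}\le e^{-1}$. From \eqref{eq:h} and the oddness
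of $h$,
\[
1-e^{-b}=\frac{e^{X-\gG}}{1+e^{X-\gG}}\le e^{h(X)-\gG},
\qquad 1-e^{-a}\le e^{-h(X)-\gG}.
\]
There are two cases.
\begin{itemize}
\item If $h(X)\le x$, then $D\ge0$. So $b-D\le b$, and $1-e^{-b}\le\theta$.
\item If $h(X)>x$, then $D\ge X-h(X)$. So $b-D\le a$, and $1-e^{-a}\le\theta$.
\end{itemize}
In both cases $b-D\le-\log(1-\theta)\le2\theta$. Taking expectations
completes the proof.
\end{proof}

\section{The Fourier division}\label{sec:division}

\begin{proof}[Proof of Proposition~\ref{prop:division}]
The logistic density $p'$ has Fourier transform $\pi t/\sinh(\pi t)$.
Recalling \eqref{eq:kfacts}, set
\begin{equation}\label{eq:AB}
A(t):=(1+t^2)\,\widehat k(t)=\widehat k(t)+1-\varphi(t),\qquad
B(t):=(1+t^2)\,\frac{\pi t}{\sinh(\pi t)} .
\end{equation}
The function $B$ is holomorphic for $|\operatorname{Im}t|<1$. It decays
exponentially, together with all its derivatives, uniformly in the strip
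$|\operatorname{Im}t|\le1/2$.

By {\bf (H-1)}, $\varphi^{n_0}$ is the Fourier transform of a probability
density. Hence $|\varphi(t)|<1$ for real $t\ne0$, and $\varphi(t)\to0$ as
$|t|\to\infty$. By \eqref{eq:kfacts}, $A$ therefore has no real zero and tends
to $1$ at infinity, so $\inf_\R|A|>0$. Define the bounded function
\begin{equation}\label{eq:u}
u(y):=\frac1{2\pi}\int_\R e^{-ity}\,\frac{B(t)}{A(t)}\dd t .
\end{equation}

Assume {\bf (H-2)} and let $m=\lfloor\xi\rfloor-2$. By \eqref{eq:kfacts},
$\widehat k$ and $\varphi$ have bounded continuous derivatives up to order
$m$. The same then holds for $A$ and $1/A$. So the derivatives of $B/A$ up to
order $m$ decay exponentially, and $m$ integrations by parts in \eqref{eq:u}
give $u(y)=O(|y|^{-m})$.

Assume {\bf (H-2$'$)}. Then $A=\widehat k+1-\varphi$ is holomorphic with
bounded derivative for $|\operatorname{Im}t|<c/2$. So $|A|$ stays bounded away
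from zero on some narrower strip $|\operatorname{Im}t|\le\delta_0$, with
$0<\delta_0\le1/2$. Moving the contour in \eqref{eq:u} to
$\operatorname{Im}t=-\delta_0\operatorname{sign}(y)$ gives
$u(y)=O(e^{-\delta_0|y|})$.

In both cases $u\in\bbL^1$, and $\widehat u=B/A$ by Fourier inversion. Thus
$u*k$ and $p'$ are continuous integrable functions with the same Fourier
transform, and they coincide.
\end{proof}

\appendix

\section{A sharper remainder: three moments suffice}\label{app}

The integrations by parts in Section~\ref{sec:division} are wasteful. They can
be replaced by the following classical weighted form of Wiener's lemma
\cite[Chapter~III]{GRS}. For $s\ge0$, let $\bbL^1_s$ be the convolution
algebra of functions $f$ with $\int(1+|y|)^s|f(y)|\dd y<\infty$.
\begin{quote}
If $f\in\bbL^1_s$ and $1+\widehat f$ has no real zero, then
$1/(1+\widehat f\,)=1+\widehat f_1$ for some $f_1\in\bbL^1_s$.
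\end{quote}

\begin{proposition}\label{prop:sharp}
Assume {\bf (H-1)} and $\E[|\z|^\xi]<\infty$ for some $\xi\ge3$. Then, with
$\kappa_1=\gs^2/4$ and some $\kappa_2\in\R$,
\[
\cL(\gG)=\frac{\kappa_1}{\gG+\kappa_2}+o\big(\gG^{-(\xi-1)}\big).
\]
\end{proposition}

\begin{proof}
Let $s:=\xi-2$, so that $k\in\bbL^1_s$ by \eqref{eq:kfacts}. Let $A$ and $B$
be as in \eqref{eq:AB}; as before, $A$ has no real zero. The finite measure
$\lambda:=\sum_{j=0}^{n_0-1}\zeta^{*j}$ has a moment of order $s$. Its Fourier
transform $Q$ has no real zero either, because $Q(0)=n_0$ and
$(1-\varphi)Q=1-\varphi^{n_0}$. If $f_0$ is the density of $\zeta^{*n_0}$, then
\[
AQ=1+\widehat f\qquad\text{with}\quad f:=k*\lambda-f_0\in\bbL^1_s .
\]
Wiener's lemma gives $B/A=BQ\,(1+\widehat f_1)$ with $f_1\in\bbL^1_s$. Since
$B$ is the Fourier transform of $p'-p'''\in\bbL^1_s$, we get $B/A=\widehat u$
for some $u\in\bbL^1_s$, and again $u*k=p'$.

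The derivation of \eqref{eq:R-eta} used only \eqref{eq:critical}, the identity
$u*k=p'$ with $u\in\bbL^1$, and the integrability of $\eta$. It remains to
note that
\[
\int_r^\infty\eta\le\int_{|y|>r}|y|\,|u(y)|\dd y
+\E\big[|\z|^3\ind_{\{|\z|>r\}}\big]=o\big(r^{3-\xi}\big).\qedhere
\]
\end{proof}

It is asked in \cite[Section~1.2]{CGGH} whether $\gG^2(\cL(\gG)-\kappa_1/\gG)$
can be unbounded when $\z\notin\bbL^5$. By Proposition~\ref{prop:sharp}, under
{\bf (H-1)} this quantity converges as soon as $\z\in\bbL^3$.

\end{document}
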